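# The number of vertices of the convex hull of a planar random walk is asymptotically Poisson

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baxter showed in 1961 that the convex hull of an $n$-step planar random walk in general position has on average $2(1+\frac12+\dots+\frac1n)$ vertices. We determine the fluctuations of this number for every centred, genuinely two-dimensional walk with finite variance. The variance is asymptotic to $2\log n$, and a central limit theorem holds. In general position, the number of vertices is asymptotically Poisson in total variation.

## 1. Introduction

Let $Z,Z_1,Z_2,\dots$ be i.i.d. in $\mathbb R^2$, and put $S_0=0$ and $S_j=Z_1+\dots+Z_j$. Let $V_n$ be the number of vertices of $\operatorname{conv}\{S_0,\dots,S_n\}$. Under the general position assumption

$$\mathbb P(Z\in l)=0\quad\text{for every affine line } l,\tag{GP}$$

Baxter [4] proved that $\mathbb EV_n=2H_n$, where $H_n=\sum_{k\le n}1/k$.

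**Previous results.** Baxter's formula was extended to higher dimensions by Barndorff-Nielsen and Baxter [3], Vysotsky and Zaporozhets [14], and Kabluchko, Vysotsky and Zaporozhets [7]. It was recently extended to planar walks without (GP) in [16]. All these results concern expectations.

Fluctuations are understood in two neighbouring models. For hulls of independent uniform points, see Groeneboom [6]. For the graph of a one-dimensional walk with continuous increments, the faces of the concave majorant are distributed like the cycles of a random permutation (Sparre Andersen [10]; see also Steele [11] and Abramson and Pitman [1]).

No such representation is known for a centred planar walk. Godrèche and Luck [5] recall Baxter's mean and note that "no expression seems to be known for the corresponding variance". To my knowledge, neither the order of the variance nor a limit law for $V_n$ was known, even for Gaussian steps.

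Let $\Pi_\lambda$ be a Poisson variable with mean $\lambda$. Write $d_W(X,Y)=\sup_f|\mathbb Ef(X)-\mathbb Ef(Y)|$, where the supremum is over $1$-Lipschitz $f$.

**Theorem.** *Suppose that $\mathbb EZ=0$, $\mathbb E|Z|^2<\infty$, and the covariance matrix of $Z$ is nonsingular. Let $\varepsilon>0$. As $n\to\infty$:*

*(a) $d_W(V_n,\Pi_{2H_n})=O((\log n)^\varepsilon)$. In particular,*
$$\frac{V_n-2\log n}{\sqrt{2\log n}}\ \xrightarrow{d}\ \mathcal N(0,1).$$

*(b) $\operatorname{Var}V_n\sim2\log n$.*

*(c) If (GP) also holds, then $\operatorname{Var}V_n=2\log n+O((\log n)^\varepsilon)$ and $d_{TV}(V_n,\Pi_{2H_n})\to0$.*

Parts (a) and (b) include simple random walk on $\mathbb Z^2$. Walks with drift or infinite variance are not treated here.

**Method.** Our tracking of directional extremes echoes the argument that McRedmond and Wade [8], building on Wade and Xu [15], used for the diameter of a walk with drift. They write the fluctuation as a telescoping sum and evaluate each term by resampling one increment. Resampling translates the rest of the path rigidly. Its effect can therefore be read off, direction by direction, from the times at which the projections of the walk are extreme.

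For the vertex count we telescope over the edges in order of length. The modification of the path is the insertion of a block of increments, which creates an edge. The direction-by-direction analysis shows that inserting an edge rarely changes the number of *longer* edges (Proposition 7). This forces Poisson behaviour, as in the Palm-coupling approach to Poisson approximation [2].

## 2. Conventions and one-dimensional estimates

An invertible linear map preserves $V_n$, so we assume that $Z$ has identity covariance. Throughout, $n$ is large and
$$L=\log n,\qquad \Lambda_0=\lceil L^{10}\rceil .$$

Until Section 5.2, a *walk* has i.i.d. increments distributed as $Z+\eta G$. Here $G$ is an independent standard Gaussian vector and $0<\eta=\eta_n\le1/n$. The increments then have a density, so accidental ties and collinearities have probability zero. Constants $c,C>0$ may depend on the law of $Z$ and on $\varepsilon$, but never on $\eta$.

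For a finite path $X$ we use the following notation.

- $K(X)$ is its convex hull, $D(X)$ its diameter, and $X[I]$ its restriction to a time interval $I$.
- Edges are taken together with their outer unit normals, so a segment has two edges.
- $N_X(y)$ is the number of edges of $K(X)$ of length strictly greater than $y$.
- A *top* in direction $v$, where $v$ is a unit vector, is a point of $X$ maximizing $v\cdot X_j$. If it is unique, its time is $\tau(v)$.
- The *depth* of a point $z$ is $d_v(z)=\max_jv\cdot X_j-v\cdot z$.

Finally, $v^\varphi$ is $v$ rotated through $\varphi$, and $\angle(x,x')\in[0,\pi/2]$ is the angle between the lines spanned by $x$ and $x'$.

Doob's inequality gives
$$\mathbb E\,D(S[0,m])^2\le Cm.\tag{1}$$

**Lemma 1.** *For every direction $v$ and all $m\ge1$, $r\ge1$, $\delta\ge0$,*
$$\mathbb P\big(|v\cdot S_m|\le r+\delta D(S[0,m])\big)\le C(\delta+r/\sqrt m),\tag{2}$$
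$$\mathbb P\big(\max_{j\le m}v\cdot S_j\le r\big)\le Cr/\sqrt m.\tag{3}$$
*For a walk of any length,*
$$\mathbb P\big(\exists j:\ |j-\tau(v)|\ge m,\ d_v(S_j)\le r\big)\le Cr/\sqrt m.\tag{4}$$

*Proof.* Put $X_j=v\cdot S_j$ and $X_j^*=\max_{i\le j}X_i$. By compactness there is $c>0$, independent of $v$ and $\eta$, such that $X_1$ lies in any given interval of length $c$ with probability at most $1-c$. The Kolmogorov–Rogozin inequality [9] then gives $\sup_a\mathbb P(|X_m-a|\le r)\le Cr/\sqrt m$.

For (2), split the walk into two halves with diameters $D'$ and $D''$. The event implies $|X_m|\le r+2\delta D'$ or $|X_m|\le r+2\delta D''$. In each case, condition on the half whose diameter appears, apply the concentration bound to the other half, and use (1).

For (3), note that $\mathbb EX_s^+=\frac12\mathbb E|X_s|\ge c\sqrt s$. So we can choose $s\le Cr^2$ with $\mathbb E(X_s-r)^+\ge r$, and we may assume $m\ge s$. By time reversal,
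$$\pi_j:=\mathbb P(X_j^*-X_j\le r)=\mathbb P\big(\max_{i\le j}(-X_i)\le r\big),$$
which is nonincreasing in $j$. Also $\mathbb E(X^*_{j+s}-X_j^*)\ge r\pi_j$. Summing over $j<m$ gives $mr\pi_m\le s\,\mathbb EX^*_{m+s}\le Cr^2\sqrt m$. Now replace $v$ by $-v$.

For (4), call $j$ a *record* if $X_j>X_i$ for all $i<j$. The first record is $0$ and the last is $\tau=\tau(v)$. Reverse the order of the pieces of path between successive records, leaving each piece intact (cf. [13]). For each given set of records this is a fixed permutation of the increments, and the whole map is an involution. Hence it preserves the law of the walk. It sends a record $(j,X_j)$ to $(\tau-j,X_\tau-X_j)$.

If some time $j\le\tau-m$ has depth at most $r$, then so does some record $j'\le j$. The rearranged walk then has $X_m^*\le r$, and (3) applies. Times $j\ge\tau+m$ are handled by time reversal. ∎

Let $S'$ be an independent copy of $S$. Conditioning on one vector and applying (2) in the perpendicular direction gives
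$$\alpha_{j,k}(w):=\mathbb P(\angle(S_j,S'_k)\le w)\le C\big(w+\max(j,k)^{-1/2}\big),\tag{5}$$
$$\beta_{j,k}(w):=\mathbb P(\angle(S_j,S_k)\le w)\le C\,\frac{1+w\sqrt k}{\sqrt{k-j}}\qquad(j<k).\tag{6}$$
For (6), take $v\perp S_j$ and note that the event implies $|v\cdot(S_k-S_j)|\le w|S_j|+w|S_k-S_j|$.

The next lemma provides an unconditioned walk around a top.

**Lemma 2.** *Fix a direction $v$ and integers $q\ge1$, $\Lambda\ge2$. For a walk on $[0,m]$ there is a random interval $I\ni\tau=\tau(v)$ of length at most $\Lambda^3q$, defined using additional independent randomness, such that:*

*(i) given $I$ and the increments outside $I$, the increments in $I$ are i.i.d. with their original law;*

*(ii) $I\supseteq[\tau-q,\tau+q]\cap[0,m]$ with probability at least $1-C/\Lambda$.*

*Proof.* Partition $\mathbb Z$ into blocks of $\Lambda^3q$ consecutive integers, with a uniformly random shift. Call $j$ a *reverse record* if $X_j>X_i$ for all $i>j$. In the block containing $\tau$, let $a$ be the first record and $b$ the last reverse record. Set $I=[a,b]$.

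Every record is at most $\tau$, and every reverse record is at least $\tau$. So, for fixed $a\le b$ in one block, $I=[a,b]$ holds exactly when $a$ is the first record and $b$ the last reverse record of that block. This condition involves only increments outside $[a,b]$, which proves (i).

With probability at least $1-2/\Lambda$, the block contains $[\tau-\Lambda^2q,\tau+\Lambda^2q]$. In that case, $a>\max(\tau-q,0)$ implies that $\tau>\Lambda^2q$ and that $[\tau-\Lambda^2q,\tau-q]$ contains no record. By the rearrangement used for (4), and then (3), this has probability at most
$$\mathbb P(\text{no record in }[q,\Lambda^2q])\le\sum_{i<q}\frac C{\sqrt{i+1}}\cdot\frac C{\sqrt{\Lambda^2q-q}}\le\frac C\Lambda .$$
The endpoint $b$ is treated symmetrically. ∎

## 3. The insertion formula and three estimates for the hull

Fix $1\le k\le n$. Let $W$ and $B$ be independent walks with $n-k$ and $k$ steps. Put $x=B_k$ and $\ell=|x|$. Let $u$ be one of the two unit normals to $x$, chosen by a fair coin.

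Let $\sigma$ maximize $u\cdot B_j$ over $0\le j<k$, and let $\tau$ maximize $u\cdot W_j$. Define the $n$-step path $\widetilde W$ by inserting the increments of $B$ into $W$ at time $\tau$, in the cyclic order $\sigma+1,\dots,k,1,\dots,\sigma$. Then $e^*=[W_\tau,W_\tau+x]$ is an edge of $K(\widetilde W)$ with normal $u$.

The following is a path-level form of Baxter's argument [4]; see also [1, 14].

**Lemma 3.** *For an $n$-step walk $S$ and measurable $\Phi\ge0$,*
$$\mathbb E\sum_{e\text{ edge of }K(S)}\Phi(S,e)=\sum_{k=1}^n\frac2k\,\mathbb E\,\Phi(\widetilde W,e^*).$$

*Proof.* Fix $i$, $k$, and one of the two choices of normal $u$ to $S_{i+k}-S_i$. Let $B$ consist of the increments in $[i,i+k]$, and let $W$ consist of the others. Since $u\cdot B_k=0$, the segment $[S_i,S_{i+k}]$ is an edge with normal $u$ exactly when $\sigma=0$ and $\tau=i$. Summing over $i$ gives $\mathbb E[\Phi(\widetilde W,e^*);\sigma=0]$.

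Cyclic shifts of the increments of $B$ preserve their law and leave $x$, $u$ and $\widetilde W$ unchanged. Exactly one of the $k$ shifts has $\sigma=0$. So the last expectation equals $\frac1k\mathbb E\Phi(\widetilde W,e^*)$. Sum over both normals and over $k$. ∎

The lemma holds for walks of any length $m$. Regarding an edge as a vector oriented by time, we get in particular
$$\mathbb E\sum_{e\text{ edge of }K(S[0,m])}\phi(e,S_m)=\sum_{j=1}^m\frac2j\,\mathbb E\,\phi(S_j,S_m).\tag{7}$$

### 3.1 Long edges are sharp

Let $\Lambda\ge100$ and $\delta=2\pi/\Lambda$. Call an edge $[a,b]$ with normal $v_0$ *sharp* if
$$v\cdot(p-z)\ge\delta|p-z|\tag{8}$$
for every direction $v$ within angle $\delta$ of $v_0$ and every point $z$ of the path, where $p$ is the nearer of $a,b$ to $z$. In that case $a$ and $b$ are the only possible tops in these directions. So no other edge has its normal within $\delta$ of $v_0$.

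**Lemma 4.** *For a walk with at most $n$ steps, all edges longer than $\Lambda^2$ are sharp with probability at least $1-CL^2/\Lambda$.*

*Proof.* It suffices to have $d_{v_0}(z)\ge2\delta|p-z|$ for all $z$. We count the edges that violate this using Lemma 3.

Suppose neither $K(W)$ nor $K(B)$ has an edge normal within $3\delta$ of $u$. Then every point of either path has $u$-depth at least $\sin3\delta\ge2\delta$ times its distance from the top of that path. In $\widetilde W$ these tops are placed at the endpoints of $e^*$, so $e^*$ is sharp.

By (5)–(7), the supposition fails with probability at most
$$\sum_{j\le n}\frac2j\alpha_{j,k}(3\delta)+\sum_{j<k}\frac2j\beta_{j,k}(3\delta)+\frac2k\le CL(\delta+k^{-1/2}).$$
Use this for $k>\Lambda^2$, and use $\mathbb P(\ell>\Lambda^2)\le Ck/\Lambda^4$ for $k\le\Lambda^2$. Summing with weights $2/k$ gives the result. ∎

### 3.2 A tail bound

Let $F_r(X)$ be the least number of closed discs of radius $r$ that cover the vertices of $K(X)$. Let $F_r^*(X)$ be the maximum of $F_r$ over all subpaths $X[I]$. A vertex of the hull of a union is a vertex of the hull of one of the parts, so $F_r$ is subadditive under unions. Moreover,
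$$N_X(4r)\le F_r(X)^2.\tag{9}$$
Indeed, an edge longer than $4r$ joins two disjoint discs of the cover, and a line separating two such discs crosses at most two edges.

**Lemma 5.** *Let $\varepsilon>0$. For $r\in\{0\}\cup[1,\infty)$ and integers $m,a\ge1$,*
$$\mathbb P\Big(F_r^*(S[0,m])\ge Ca\Big(1+\frac m{1+r^2}\Big)^\varepsilon\Big)\le2^{-a}.$$

*Proof.* Let $\theta(m)$ be the least integer $\theta\ge2$ with $\mathbb P(F_r^*(S[0,m])\ge\theta)\le\frac12$. The functional $F_r^*$ is monotone, is subadditive under concatenation, and grows by at most one per step. Restart the walk each time $F_r^*$ of the current piece reaches $\theta(m)$. The strong Markov property gives
$$\mathbb P\big(F_r^*(S[0,m])\ge a\theta(m)\big)\le2^{-a}.\tag{10}$$

It remains to bound $\theta$. Put $m_0=\lceil1+r^2\rceil$. Then $\theta(m_0)\le C$. This is trivial for $r=0$, and for $r\ge1$ it follows from (1) and $F_r^*\le C(1+D/r)^2$.

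Covering the vertices greedily along the boundary shows that $F_r\le1+\sum_e\min(1,|e|/r)$. Here and below, the minimum is read as $1$ when $r=0$. By (7) and (1),
$$\mathbb EF_r(S[0,m])\le C\big(1+\log^+(m/m_0)\big).$$

Fix an integer $A\ge2$ and let $m_i=A^im_0$. Split $[0,m_{i+1}]$ into $A$ blocks of length $m_i$. Every subpath is a union of at most one subpath joining block endpoints and at most two subpaths lying within single blocks.

By Markov's inequality, with probability at least $3/4$ all subpaths of the first kind have $F_r\le C_A(i+1)$. By (10), with probability at least $3/4$ every block has $F_r^*<\lceil\log_24A\rceil\theta(m_i)$. Hence
$$\theta(m_{i+1})\le C_A'(i+1)+2\lceil\log_24A\rceil\,\theta(m_i).$$
Choose $A$ with $2\lceil\log_24A\rceil\le A^{\varepsilon/2}$. Then $\theta(m_i)\le CA^{i\varepsilon}$, and monotonicity of $\theta$ finishes the proof. ∎

### 3.3 A small rotation moves the top far away

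**Lemma 6.** *Let $0<\varepsilon<1$. For a walk with $1\le m\le n$ steps, a fixed direction $u$, $R\ge1$, $1/L\le w\le1/10$, and either sign,*
$$\mathbb P\big(d_{u^{\pm w}}(S_{\tau(u)})\le R\big)\le C\exp\Big(-c\,w^{1+\varepsilon}\,\frac{\log(m/R^2)}{\log L}\Big)+CL^{-9}.$$

*Proof.* We treat the plus sign and write $\Lambda=\Lambda_0$.

*A local lower bound.* There is $R_0$ such that, for all sufficiently large $j\le n$,
$$\mathbb P(|S_j-z|\le R_0)\ge c/j\qquad\text{whenever }|z|\le3\sqrt j.\tag{11}$$
This is a standard local limit estimate (cf. [12]), and we recall the proof. Take a real Schwartz function $\psi\not\equiv0$ such that the Fourier transform of $\psi^2$ is supported in a disc on which $|\mathbb Ee^{i\xi\cdot Z}|\le e^{-|\xi|^2/4}$. Put $\chi(z)=(R_0^2-|z|^2)\psi(z)^2$, with $R_0$ so large that $\int\chi>0$. Fourier inversion and dominated convergence give
$$j\,\mathbb E\chi(S_j-z)=\frac{\int\chi}{2\pi}\,e^{-|z|^2/2j}+o(1)\qquad(j\to\infty),$$
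uniformly in $z$ and in $\eta\le1/j$. Since $\chi\le C\mathbf 1_{\{|z|\le R_0\}}$, (11) follows.

*One scale.* We claim that, for $\Lambda\le m\le n$,
$$\mathbb P\big(d_{u^w}(S_{\tau(u)})\ge w\sqrt m/3\big)\ge cw^{1+\varepsilon}.\tag{12}$$
Let $Y$ count the edges of length at least $\sqrt m$ with normal $u^\varphi$, $0<\varphi\le w/2$. A sector of aperture $w/2$ of the annulus $\sqrt m\le|z|\le2\sqrt m$ contains at least $cwm$ disjoint discs of radius $R_0$. So (11) and the terms $m/2\le k\le m$ of Lemma 3 give $\mathbb EY\ge cw$.

By (9) and Lemma 5 with $r=\sqrt m/5$, each moment of $Y$ is bounded by a constant. Hölder's inequality therefore gives $\mathbb P(Y>0)\ge cw^{1+\varepsilon}$.

Follow the boundary from the top in direction $u$ to the top in direction $u^w$. An edge $e$ with normal $u^\varphi$ increases the $u^w$-coordinate by $|e|\sin(w-\varphi)\ge0$. So $Y>0$ implies the event in (12).

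*Many scales.* Let $J$ be the largest integer with $\Lambda^{8J}\lceil\Lambda^2R^2\rceil\le m$. We may assume $J\ge1$, since otherwise the lemma is trivial. Put $q_i=\Lambda^{8(J-i)}\lceil\Lambda^2R^2\rceil$.

Set $I_0=[0,m]$. Obtain $I_{i+1}$ by applying Lemma 2 to the walk on $I_i$, with direction $u$ and $q=q_{i+1}$. Let $\mathcal F_i$ be generated by $I_0,\dots,I_i$ and the increments outside $I_i$. Given $\mathcal F_i$, the walk on $I_i$ is unconditioned. By Lemma 2 and (1), with probability at least $1-CJ/\Lambda\ge1-CL^{-9}$,
$$|I_i|\ge q_i\quad\text{and}\quad D(S[I_{i+1}])\le\Lambda^{-3/2}\sqrt{q_i}\le w\sqrt{q_i}/20\qquad\text{for all }i<J.\tag{13}$$

Write $I_{i+1}=[a,b]$. Let $A_i\in\mathcal F_{i+1}$ be the event that some $j\in I_i$ satisfies either

- $j\le a$ and $u^w\cdot(S_j-S_a)\ge w\sqrt{q_i}/4$, or
- $j\ge b$ and $u^w\cdot(S_j-S_b)\ge w\sqrt{q_i}/4$.

The event in (12) for the walk on $I_i$, together with the conditions in (13) for this $i$, implies $A_i$. Hence, on $\{|I_i|\ge q_i\}$,
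$$\mathbb P(A_i\mid\mathcal F_i)\ge cw^{1+\varepsilon}-C\Lambda^{-2}\ge c'w^{1+\varepsilon}.$$
So the probability that (13) holds and no $A_i$ occurs is at most $(1-c'w^{1+\varepsilon})^J$. If (13) holds and some $A_i$ occurs, then $d_{u^w}(S_{\tau(u)})\ge w\sqrt{q_i}/5>R$. ∎

## 4. Inserting an edge rarely changes the number of longer edges

Keep the notation $W,B,x,\ell,u,\tau,\widetilde W$ from the start of Section 3. Extend $W$ by $k$ fresh independent increments to an $n$-step walk $S$, which is then independent of $B$. Put
$$\Delta_k=N_{\widetilde W}(\ell)-N_S(\ell),\qquad t=\log(n/k).$$

**Proposition 7.** *For every $\varepsilon>0$ there are numbers $0\le\zeta_{k,n}\le Ck^{-1/3}$ such that, for $1\le k\le n$,*
$$\mathbb P(\Delta_k\ne0)\le C\Big(\frac{L^\varepsilon}{1+t}+\zeta_{k,n}\Big),\qquad\mathbb E|\Delta_k|\le CL^\varepsilon\Big(\frac1{1+t}+k^{-1/3}\Big).$$
*Under (GP), $\zeta_{k,n}\to0$ as $n\to\infty$ for each fixed $k$.*

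*Proof.* We may take $\varepsilon$ small and prove the bounds with a fixed multiple of $\varepsilon$ in the exponent. Steps 1–4 concern $\Delta'=N_{\widetilde W}(\ell)-N_W(\ell)$. Translate $W$ and $\widetilde W$ together so that $W_\tau=0$. Depths refer to $W$.

**Step 1: a good event.** For an integer $\Lambda\ge\Lambda_0$, put
$$\delta=2\pi/\Lambda,\quad h=\Lambda\sqrt k,\quad\rho=\Lambda^4\sqrt k,\quad m=\Lambda^{12}k,\quad M=2\Lambda^{16}k.$$
Put $r=\sqrt k/\Lambda$ if $k\ge\Lambda^2$, and $r=0$ otherwise. Fix a grid of $\Lambda$ equally spaced directions.

Take the union of the real intervals $[i-m,i+m]$ over all times $i$ at which $W_i$ is a vertex of $K(W)$. Let $Q$ be the set of times of $W$ in the component that contains $\tau$.

Conditionally on $(B,u)$, apply Lemma 2 to $W$ with direction $u$ and $q=2\Lambda m$. This gives an interval $I\ni\tau$ of length at most $M$. Given $(B,u,I)$, the path $W[I]$ is an unconditioned walk.

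Let $\mathcal G_\Lambda$ be the event that the following hold.

- **(G1)** $K(W)$ has at most $\Lambda$ vertices, $D(B)\le h/2$, and $\ell>4r$.
- **(G2)** For each grid direction $v$, $d_v(W_j)\le\rho$ implies $|j-\tau(v)|<m$.
- **(G3)** All edges of $K(W)$ longer than $\Lambda^2$ are sharp.
- **(G4)** $Q\subseteq I$ and $D(W[I])\le2\Lambda^9\sqrt k$.

We have
$$\mathbb P(\mathcal G_\Lambda^c)\le CL^2/\Lambda.\tag{14}$$
For (G1) use (7), (1) and (2). For (G2) use (4) and a union bound. For (G3) use Lemma 4. For (G4) use Lemma 2 and (1), noting that $Q\subseteq[\tau-q,\tau+q]$ under (G1).

Colour a point of $W$ *early*, *central* or *late* according as its time is before, in or after $Q$. Each point of $\widetilde W$ has a *parent* in $W$, namely the point it came from, or $W_\tau$ if it was inserted. Give it the colour of its parent. Under the insertion, early points do not move and all late points move by $x$. An edge is *central* if both its endpoints are central.

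On $\mathcal G_\Lambda$ we have two facts.

- **(P1)** Every point of $\widetilde W$ is within $h$ of its parent. So the parent $z$ of a top of $\widetilde W$ in direction $v$ has $d_v(z)\le2h$.
- **(P2)** If $v$ is a grid direction and a point $z$ of $W$ has $d_v(z)\le\rho$, then $z$ has the colour of the top of $W$ in direction $v$. This follows from (G2) and the definition of $Q$.

**Step 2: on $\mathcal G_\Lambda$, the two hulls have equally many non-central edges longer than $\ell$.** Almost surely no edge normal is a grid direction. So it suffices to compare the edges with normals in the arc $\Gamma$ between two consecutive grid directions $v_1,v_2$. Let $a_1,a_2$ be the tops of $W$ in directions $v_1,v_2$.

*Case 1: all edges of $K(W)$ with normal in $\Gamma$ have length at most $\Lambda^2$.* By (G1), the tops of $W$ in directions of $\Gamma$ are within $\Lambda^3$ of one another. By (P2) they all have the same colour.

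Let $v\in\Gamma$, let $a$ be a top of $W$ in direction $v$, and let $z$ be the parent of a top of $\widetilde W$ in direction $v$. Write $v=\lambda_1v_1+\lambda_2v_2$ with $\lambda_i\ge0$ and $\lambda_1+\lambda_2\ge1$. Since $v\cdot(a-z)\le2h$, we have $v_i\cdot(a-z)\le2h$ for some $i$. Thus $d_{v_i}(z)\le2h+\Lambda^3\le\rho$, and $z$ has the same colour too.

If this colour is central, all edges with normal in $\Gamma$ are central in both hulls. Otherwise these edges are determined by the points of that colour, which move rigidly. So they agree up to translation.

*Case 2: some edge of $K(W)$ longer than $\Lambda^2$ has its normal in $\Gamma$.* This edge is sharp. So it equals $[a_1,a_2]$, and it is the only edge of $K(W)$ with normal in $\Gamma$.

Let $z$ be the parent of a top of $\widetilde W$ in a direction $v\in\Gamma$, and let $a_i$ be the endpoint nearer to $z$. Assign this top to *group $i$*. By (8) and (P1), $|z-a_i|\le2h/\delta$. So the points of group $i$, and their parents, lie within $\rho/10$ of $a_i$. By (P2) they have the colour of $a_i$.

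If this colour is not central, $z$ and $a_i$ move by the same vector, and (8) forces $z=a_i$. Thus a non-central group contains at most one point, the displaced $a_i$. There are now three possibilities.

- If $a_1$ and $a_2$ are both central, all edges with normal in $\Gamma$ are central in both hulls.
- If they share a non-central colour, the only edge of $K(\widetilde W)$ with normal in $\Gamma$ is a translate of $[a_1,a_2]$.
- If their colours differ, (P2) gives $d_{v_1}(a_2)>\rho$ and $d_{v_2}(a_1)>\rho$. Hence $|a_1-a_2|>\rho$, and by (P1) the top of $\widetilde W$ in direction $v_i$ belongs to group $i$. As $v$ moves from $v_1$ to $v_2$, the top of $\widetilde W$ moves along edges making an angle at most $\delta$ with $a_2-a_1$. It therefore changes group exactly once, along an edge longer than $4\rho/5>\ell$. Every other edge stays within one group and so is central. Thus each hull has exactly one non-central edge with normal in $\Gamma$, and both edges are longer than $\ell$.

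This proves the claim. So on $\mathcal G_\Lambda$,
$$\Delta'=\widetilde U-U,\tag{15}$$
where $U$ and $\widetilde U$ count the central edges longer than $\ell$ in $K(W)$ and $K(\widetilde W)$.

**Step 3: the size of $\Delta'$.** A central edge is an edge of the hull of the central points. On $\mathcal G_\Lambda$, the central points of $W$ form a subpath of $W[I]$. Those of $\widetilde W$ form a union of translates of two subpaths of $W[I]$ and two subpaths of $B$. By (9), subadditivity and $\ell>4r$,
$$\max(U,\widetilde U)\le\big(2F_r^*(W[I])+2F_r^*(B)\big)^2.$$

We have $M/(1+r^2)\le2\Lambda^{18}$. Apply Lemma 5 with $a=\lceil\log_2\Lambda\rceil$ and a sufficiently small exponent. Together with (14), this gives
$$\mathbb P(|\Delta'|>C\Lambda^\varepsilon)\le CL^2/\Lambda\qquad\text{for every integer }\Lambda\ge\Lambda_0.$$
The variable $\Delta'$ does not depend on $\Lambda$. Summing over $\Lambda=2^i\Lambda_0$, $i\ge0$, we obtain
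$$\mathbb E|\Delta'|\le CL^{10\varepsilon}\big(\mathbb P(\Delta'\ne0)+L^{-8}\big).\tag{16}$$

**Step 4: the probability that $\Delta'\ne0$.** We show that
$$\mathbb P(\Delta'\ne0)\le C\Big(\frac{L^{3\varepsilon}}{1+t}+\zeta_{k,n}\Big).\tag{17}$$
If $t<L^{3\varepsilon}$, this is trivial with $\zeta_{k,n}=0$. Otherwise put
$$\Lambda=\Lambda_0,\qquad w=L^{2\varepsilon}/t\in[1/L,L^{-\varepsilon}],\qquad R=3\Lambda^9\sqrt k.$$
Write $z^\parallel=u^{\pi/2}\cdot z$, so that $u^\varphi\cdot z=z^\parallel\sin\varphi+(u\cdot z)\cos\varphi$.

*Central edges have normals close to $u$.* Let $\mathcal E$ be the event that
$$d_{u^w}(0)>R,\qquad d_{u^{-w}}(0)>R,\qquad|u\cdot(W_{n-k}-W_0)|>2R+2wD(W).$$
The direction $u$ is independent of the increments of $W$. Also $\log((n-k)/R^2)\ge t/2$ and $w^{1+\varepsilon}t\ge L^\varepsilon$. So Lemma 6 and (2) give $\mathbb P(\mathcal E^c)\le Cw$.

On $\mathcal E$ we have $d_{u^\varphi}(0)>R$ whenever $w\le|\varphi|\le\pi$. By symmetry it suffices to check this for $\varphi>0$. Choose a point $z$ of $W$ with $u^w\cdot z>R$. Since $u\cdot z\le0$, we have $z^\parallel>0$, and so $u^\varphi\cdot z\ge u^w\cdot z$ for $w\le\varphi\le\pi-w$. For $\varphi\ge\pi-w$, the endpoint $z$ of $W$ with the larger $u$-depth satisfies
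$$u^\varphi\cdot z\ge(2R+2wD(W))\cos w-wD(W)>R.$$

On $\mathcal G_\Lambda$, all central points of both paths lie within $R-h$ of $0$. So the normal $v$ of any central edge satisfies $d_v(0)\le R$. Hence, on $\mathcal G_\Lambda\cap\mathcal E$, every central edge has normal $u^\varphi$ with $|\varphi|<w$.

*A long central edge forces edges of $K(W[I])$ or $K(B)$ nearly parallel to $x$.* For a path $X$, let $T(X)$ be the total length of the edges of $K(X)$ with normal $u^\varphi$, $0<|\varphi|\le2w$. We claim that on $\mathcal G_\Lambda\cap\mathcal E$,
$$U+\widetilde U>0\quad\Longrightarrow\quad T(W[I])\ge\ell/4\ \text{ or }\ T(B)\ge\ell/4.\tag{18}$$

Take a central edge longer than $\ell$ in either hull, with normal $u^\varphi$. The face of that hull in direction $u$ is $\{0\}$ or $e^*$, so $\varphi\ne0$. By symmetry assume $0<\varphi<w$. Let $p$ be the point of this face with the largest $\parallel$-coordinate, and let $z$ be the endpoint of the edge with the larger $\parallel$-coordinate. Following the boundary from $p$ to $z$ gives
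$$(z-p)^\parallel\ge\ell\cos w\ge\ell/2,\qquad-u\cdot(z-p)\le(z-p)^\parallel\tan w.$$

The point $z$ belongs to a translate of some $X\in\{W[I],B\}$ whose tops in direction $u$ lie in the same face. For a point inherited from $W$, use $W[I]$ or $W[I]+x$. For an inserted point, use $B-B_\sigma$ or $B-B_\sigma+x$ if $\sigma\ne0$, and $B$ itself if $\sigma=0$.

Let $p'$ be the top of this translate with the largest $\parallel$-coordinate, and put $\xi=z-p'$. Then $\xi^\parallel\ge(z-p)^\parallel\ge\ell/2$ and $-u\cdot\xi\le\xi^\parallel\tan w$. Therefore
$$u^{2w}\cdot\xi\ge\xi^\parallel(\sin2w-\tan w\cos2w)=\xi^\parallel\tan w.$$
On the other hand, following the boundary of the translate from $p'$ to its top in direction $u^{2w}$ gives $u^{2w}\cdot\xi\le T(X)\sin2w$. Thus $T(X)\ge\xi^\parallel/2\ge\ell/4$, which proves (18).

*A first-moment bound.* If $T(X)\ge\ell/4>r$, then $\sum\min(1,|e|/r)\ge1$, where the sum is over the edges of $K(X)$ with $0<\angle(e,x)\le2w$. Apply (7) to $B$, and conditionally to $W[I]$. The two sums together have expectation at most
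$$\sum_{j\le M}\frac2j\min\Big(\alpha_{j,k}(2w),\frac{C\sqrt j}r\Big)+\sum_{j<k}\frac2j\min\Big(\beta_{j,k}(2w),\frac{C\sqrt j}r\Big),$$
where $C\sqrt j/r=\infty$ if $r=0$.

The terms with $j\le k/\Lambda^4$ contribute at most $C/\Lambda$. By (5) and (6), the other terms contribute at most $C(w\log\Lambda+\zeta_{k,n})$, where
$$\zeta_{k,n}=\sum_{j\ge1}\frac{\min\big(\alpha_{j,k}(2w),\max(j,k)^{-1/2}\big)}j+\sum_{j<k}\frac{\min\big(\beta_{j,k}(2w),(k-j)^{-1/2}\big)}j.$$
Together with (14), (15), (18) and $\mathbb P(\mathcal E^c)\le Cw$, this proves (17).

Clearly $\zeta_{k,n}\le Ck^{-1/2}\log(2k)\le Ck^{-1/3}$. Now assume (GP) and fix $k$. As $n\to\infty$, both $w$ and $\eta$ tend to $0$. For the unsmoothed walk, the two vectors in (5), and those in (6), are almost surely linearly independent. So each $\alpha_{j,k}(2w)$ and $\beta_{j,k}(2w)$ tends to $0$. By dominated convergence, $\zeta_{k,n}\to0$.

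**Step 5: from $W$ to $S$.** Call an edge of $K(S)$ *new* if it is not an edge of $K(W)$. By (7), $K(S)$ has on average at least as many edges as $K(W)$. So the expected number of edges lost is at most the expected number of new edges.

A new edge has an endpoint at a time after $n-k$. By (3), the top of a $j$-step walk in a fixed direction occurs at time $j-i$ with probability at most $C(i+1)^{-1/2}(j-i+1)^{-1/2}$. It therefore occurs at one of the last $k$ times with probability at most $C\sqrt{k/(j+1)}$. Lemma 3 now gives
$$\mathbb E|N_S(\ell)-N_W(\ell)|\le C\sum_{j\le n}\frac1j\sqrt{\frac k{n-j+1}}\le CLe^{-t/2}.$$

Also, by (7), (2) and the independence of $\ell$ and $S$,
$$\mathbb EN_S(\ell)+\mathbb EN_W(\ell)\le C\sum_{j\le n}\frac1j\min\big(1,\sqrt{j/k}\big)\le C(1+t).$$
The smaller of these two bounds is at most $C(\log L)^2/(1+t)$. Combining this with (16) and (17) proves the proposition. ∎

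## 5. Proof of the Theorem

### 5.1 The smoothed walk

Since $\sum_{k\le n}k^{-1}(1+\log(n/k))^{-1}=O(\log L)$, Proposition 7 gives, for every $\varepsilon>0$,
$$\sum_{k\le n}\frac2k\,\mathbb E|\Delta_k|=O(L^\varepsilon).\tag{19}$$

Write $N=N_S$. The edge lengths of $K(S)$ are almost surely distinct. By (7), their intensity measure is $\nu=\sum_{k\le n}\frac2k\operatorname{Law}(|S_k|)$, which has no atoms.

Fix $y\ge0$. Put $\lambda(y)=\nu((y,\infty))=\mathbb EN(y)$ and $s(z)=\nu((y,z])$ for $z\ge y$. For a function $f$ of polynomial growth, let
$$g(a,s)=\mathbb Ef(a+\Pi_s),\qquad\nabla g(a,s)=g(a+1,s)-g(a,s)=\partial_sg(a,s).$$

The process $z\mapsto g(N(z),s(z))$ equals $f(N(y))$ at $z=y$ and tends to $\mathbb Ef(\Pi_{\lambda(y)})$ as $z\to\infty$. Adding up its jumps and its continuous change gives
$$f(N(y))-\mathbb Ef(\Pi_{\lambda(y)})=\sum_{e:\,|e|>y}\nabla g\big(N(|e|),s(|e|)\big)-\int_y^\infty\nabla g\big(N(z),s(z)\big)\,\nu(dz).$$
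Take expectations. Use Lemma 3 for the sum, and the independence of $\ell$ and $S$ for the integral:
$$\mathbb Ef(N(y))-\mathbb Ef(\Pi_{\lambda(y)})=\sum_{k\le n}\frac2k\,\mathbb E\Big[\nabla g\big(N(\ell)+\Delta_k,s(\ell)\big)-\nabla g\big(N(\ell),s(\ell)\big);\ \ell>y\Big].\tag{20}$$

If $f$ is $1$-Lipschitz, then $|\nabla g|\le1$. If $f(a)=a^2$, then $\nabla g(a,s)=2a+2s+1$. In both cases the difference in (20) has absolute value at most $2|\Delta_k|$. By (19), uniformly in $y\ge0$,
$$d_W(N(y),\Pi_{\lambda(y)})=O(L^\varepsilon),\qquad\operatorname{Var}N(y)=\lambda(y)+O(L^\varepsilon).\tag{21}$$

Now assume (GP), and take $y=0$, $0\le f\le1$ and $\varepsilon<1/4$. Then $\lambda(0)=2H_n$, and
$$|\nabla g(a,s)|\le d_{TV}(\Pi_s,\Pi_s+1)\le\min(1,Cs^{-1/2}).$$
Put $k_0=e^{\sqrt L}$. By Proposition 7, the terms $k\le k_0$ in (20) contribute at most
$$CL^{\varepsilon-1/2}+C\sum_{k\le k_0}\zeta_{k,n}/k,$$
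which tends to $0$ by dominated convergence.

For $k>k_0$, (2) gives $\mathbb P(\ell<k^{1/4})\le Ck^{-1/4}$. If $\ell\ge k^{1/4}$, then (1) gives $s(\ell)\ge\sum_{j\le c\sqrt{k_0}}1/j\ge c'\sqrt L$. By (19), these terms contribute at most $Ck_0^{-1/4}+CL^{\varepsilon-1/4}$. Hence, under (GP),
$$d_{TV}(N(0),\Pi_{2H_n})\to0.\tag{22}$$

### 5.2 Removing the smoothing

Couple the original and smoothed walks through the increments $Z_i$ and $Z_i+\eta G_i$. Put $y_0=\Lambda_0^2$ and $\delta=2\pi/\Lambda_0$. For fixed $n\ge2$, almost surely the following hold for all sufficiently small $\eta$.

1. $V_n\le N(0)$, because each original vertex has a smoothed vertex close to it. Under (GP) there is equality, because no three original points are collinear.
2. Every smoothed edge longer than $y_0$ has its normal within $\delta/4$ of an edge normal of the original hull. Indeed, any limit of such edges as $\eta\to0$ is a nondegenerate segment of the original hull lying in the limiting supporting line.

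Choose $\eta_n\le1/n$ so that both statements hold with probability at least $1-n^{-3}$.

By Lemma 4, outside an event of probability $O(L^{-8})$, the smoothed edges longer than $y_0$ have normals at least $\delta$ apart. By statement 2 they then correspond to distinct original edges. Thus
$$\mathbb P(V_n>N(0))\le n^{-3},\qquad\mathbb P(V_n<N(y_0))=O(L^{-8}).\tag{23}$$
Also, by (2),
$$\lambda(0)-\lambda(y_0)=\sum_{k\le n}\frac2k\,\mathbb P(|S_k|\le y_0)=O(\log L).\tag{24}$$

**Part (a).** By (21), $\mathbb EN(0)^2=O(L^2)$, and trivially $V_n\le n+1$. So (23), (24) and the Cauchy–Schwarz inequality give $\mathbb E|V_n-N(0)|=O(\log L)$. With (21), this proves the bound on $d_W$. Taking $\varepsilon<1/2$, the central limit theorem follows from that for $\Pi_{2H_n}$.

**Part (b).** By (21) and (24), both
$$Y_n=\frac{N(0)-2L}{\sqrt{2L}}\qquad\text{and}\qquad Y_n'=\frac{N(y_0)-2L}{\sqrt{2L}}$$
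converge in law to $\mathcal N(0,1)$, and their second moments tend to $1$. Their squares are therefore uniformly integrable. Moreover,
$$\frac{(V_n-2L)^2}{2L}\le Y_n^2+Y_n'^2+2L\,\mathbf 1\{V_n<N(y_0)\}+n^2\,\mathbf 1\{V_n>N(0)\}.$$
By (23), the last two terms tend to $0$ in mean. So the left side is uniformly integrable. By (a), the first two moments of $(V_n-2L)/\sqrt{2L}$ tend to $0$ and $1$. Hence $\operatorname{Var}V_n\sim2L$.

**Part (c).** Under (GP), $\mathbb P(V_n\ne N(0))\le n^{-3}$, and both variables are at most $n+1$. The two claims follow from (21) and (22). ∎
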